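\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\title{Davidson's problem for flats of codimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
Davidson's problem asks which stationary processes of flats without
parallels are Cox processes. We show that in codimension at least two
no moment condition suffices. For $2k<d$ we construct a process of
$k$-flats in $\R^d$ which has positive intensity, is invariant under
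rigid motions, is mixing, and keeps any two flats at distance at least
one. No such process exists when $2k\ge d$. We also obtain a packing
of $\R^3$ by congruent infinite cylinders, of positive density, whose
directions are nearly uniform in every large ball. As an application,
in every dimension at least two there is a stationary mixing gas of
hard spheres, with positive density and Maxwellian velocities, in
which no collision ever occurs.
\end{abstract}

\maketitle

\section{Introduction}

Davidson \cite{davidson} conjectured that a motion-invariant process of
lines in the plane, with finite second moments and no two lines
parallel, is a Cox process, that is, a mixture of Poisson processes.
Papangelou \cite{papangelou} and Kallenberg \cite{kallenberg76}
obtained conclusions of this kind, for lines and for general flats,
from regularity assumptions on the conditional intensity. Kallenberg
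\cite{kallenberg77} then disproved the conjecture itself, using a
random lattice in the plane of slopes and intercepts. An account of
the theory is in \cite[Chapter 11]{kallenberg17}.

The counterexample is very clumped: arbitrarily many of its lines pass
through a common point. This leaves the question whether the Cox
property can be recovered, for lines or for $k$-flats in $\R^d$, from
conditions which exclude clumping and long-range order. The natural
candidates are finiteness of all moments and mixing.

We answer this question in the negative. For $2k<d$, theorem
\ref{thm:main} gives a mixing, motion-invariant process of positive
intensity in which any two distinct flats satisfy
\begin{equation}\label{eq:sep}
\dist(F,F')\cdot\sin\angle(F,F')\ \ge\ 1 .
\end{equation}
The number of flats meeting a given ball is then bounded by a constant,
no two flats are parallel, and the process is not Cox. The range $2k<d$
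and the form of \eqref{eq:sep} are both best possible. If mixing is not
required, there are non-Cox processes with bounded counts and no
parallels for every $1\le k\le d-2$. We do not settle the case of
hyperplanes, which includes lines in the plane. We also do not know of
a place where the moment version of the question is printed as a formal
problem.

For $k=1$ and $d=3$ the result concerns packings of congruent infinite
cylinders. K.~Kuperberg \cite{kuperberg} found such a packing with
positive density and no two axes parallel, and denser ones were found
later, see \cite{il}. We know of no earlier packing of positive density
in which all directions occur locally with the same frequency. Theorem
\ref{thm:uniform} provides one, with estimates which are uniform in the
location. For $k=1$ and general $d$ the lines may be read as world
lines of particles, which is done in section \ref{sec:spheres}.

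The ingredients are classical. Producing an invariant point process
from a random translate of an arithmetic orbit goes back to Siegel
\cite{siegel}, and underlies Kallenberg's example. The closest
constructions to ours are the Farey process of Marklof \cite{marklof}
and the random cut-and-project sets of Marklof and Str\"ombergsson
\cite{ms}, from which we take the use of a window. Division algebras
are a familiar source of matrices whose differences have determinant
bounded away from zero, for instance in coding theory \cite{brv}.
Congruence subgroups are used to separate the points of an orbit as in
Millson \cite{millson}. Our contribution is the choice of orbits and
windows for which such arithmetic separation becomes Euclidean
separation of flats, along their whole length, without losing
invariance under motions.

\section{Preliminaries and definitions}

\subsection{Flat processes}
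Fix $1\le k<d$. A \emph{$k$-flat} is a $k$-dimensional affine subspace
$F\subset\R^d$. Its \emph{direction} $\vec F$ is the parallel linear
subspace, an element of the Grassmannian $\Gr(d,k)$. Two flats are
\emph{parallel} if they have the same direction. We put
\[
\sin\angle(F,F')=\min\{|e-e'|:\ e\in\vec F,\ |e|=1,\ e'\in\vec F'\}.
\]
This number lies in $[0,1]$. For lines it is the sine of the usual
angle.

A \emph{motion} is an orientation preserving isometry. Let $\sigma$ be
the rotation invariant probability on $\Gr(d,k)$, and define a measure
on the space of $k$-flats by
\[
\mu(A)=\int_{\Gr(d,k)}\int_{E^\perp}1_A(E+y)\,dy\,d\sigma(E).
\]
Motions act transitively on flats, so every locally finite
motion-invariant measure is a multiple of $\mu$. By Fubini's theorem,
for non-negative Borel functions $\varphi$ on $\Gr(d,k)$ and $\beta$ on
$\R^d$,
\begin{equation}\label{eq:fubini}
\int\varphi(\vec F)\Big(\int_F\beta\Big)d\mu(F)
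=\int\varphi\,d\sigma\int_{\R^d}\beta .
\end{equation}

A \emph{flat process} is a random set $\xi$ of $k$-flats, finitely many
of which meet any given ball. Its \emph{intensity} is the measure
$A\mapsto\mathbb E\,\#(\xi\cap A)$. The process is \emph{stationary} if
its law is translation invariant. It is \emph{ergodic} or \emph{mixing}
if the action of $\R^d$ on its law is. It is \emph{Cox} if,
conditionally on some random measure $\zeta$, it is a Poisson process
with intensity $\zeta$. We call it \emph{hard-core} if almost surely
any two distinct flats are at distance at least $1$. Inequality
\eqref{eq:sep} implies the hard-core property and excludes parallels.

\subsection{Arithmetic groups and their dynamics}
We use four published results.

\begin{enumerate}
\item[(A)] For every $c\ge2$ there is a division algebra $D$ with
center $\Q$ and $D\otimes\R\cong M_c(\R)$. One may take local
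invariants $1/c$ and $-1/c$ at two primes, and $0$ elsewhere
\cite[Chapter 18]{pierce}.

\item[(B)] Let $\OO$ be an order in $D$, and regard $M_2(\OO)$ as a
subring of $M_{2c}(\R)$. Then $M_2(\OO)\cap\SL_{2c}(\R)$ is a lattice
in $\SL_{2c}(\R)$. If $q$ is a quadratic form over $\Q(\sqrt2)$ whose
Galois conjugate is positive definite, then $\SO(q,\Z[\sqrt2])$ is a
cocompact lattice in $\SO(q,\R)$. Both are cases of the theorems of
Borel and Harish-Chandra \cite{bhc}.

\item[(C)] Let $G$ be a connected non-compact simple Lie group with
finite center, and $\Gamma$ a lattice. The action of $G$ on $G/\Gamma$,
with its invariant probability, is mixing \cite{hm}.

\item[(D)] Suppose in addition that $G/\Gamma$ is compact. Let $(a_t)$
be a non-trivial one-parameter subgroup which is diagonalizable over
$\R$ in the adjoint representation, and let
$U=\{g:\ a_{-t}ga_t\to 1\text{ as }t\to+\infty\}$. Then the
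$G$-invariant probability is the only $U$-invariant probability on
$G/\Gamma$ \cite{veech,ep}.
\end{enumerate}

On $D\subset M_c(\R)$ and on $M_2(D)\subset M_{2c}(\R)$ the determinant
is the reduced norm. In particular it takes integer values on $\OO$ and
on $M_2(\OO)$.

\subsection{Random translates of an orbit}
We write $dg$ for the invariant probability on $G/\Gamma$.

\begin{lemma}\label{lem:mean}
Let a Lie group $G$ act smoothly and transitively on a manifold $W$.
Let $\Gamma$ be a lattice in $G$, and $\Sigma\subset W$ a
$\Gamma$-orbit. Suppose that each point of $W$ has a neighborhood which
meets every translate $g\Sigma$ in at most one point. Then
\[
M(A)=\int_{G/\Gamma}\#(g\Sigma\cap A)\,dg
\]
is a locally finite $G$-invariant measure, equivalent to Lebesgue
measure in every chart.
\end{lemma}

\begin{proof}
The measure $M$ is invariant and non-zero, and it gives mass at most
$1$ to each of the given neighborhoods. A non-zero invariant Radon
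measure on a homogeneous manifold has a positive smooth density.
\end{proof}

\section{Some properties of hard-core processes}

We first record why a hard-core process answers the question of the
introduction.

\begin{proposition}\label{prop:notcox}
In a hard-core process, at most $(2R+1)^d$ flats meet any ball of
radius $R$. A hard-core process with non-zero intensity is not Cox.
\end{proposition}

\begin{proof}
Pick a point of the ball on each flat which meets it. The open balls of
radius $1/2$ about these points are disjoint, and lie in a ball of
radius $R+1/2$. This gives the first claim.

Suppose the process is Cox, directed by $\zeta$. Let $A$ be the set of
flats meeting a fixed ball of diameter less than $1$. Then
\[
0=\mathbb P\big(\#(\xi\cap A)\ge2\big)
=\mathbb E\big[1-e^{-\zeta(A)}(1+\zeta(A))\big],
\]
so $\zeta(A)=0$ almost surely. Countably many such balls cover $\R^d$,
so the process is empty.
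\end{proof}

The next two propositions limit what can be constructed.

\begin{proposition}\label{prop:range}
Let $2k\ge d$. An ergodic stationary process of $k$-flats, whose
intensity is non-zero and absolutely continuous with respect to $\mu$,
almost surely contains two intersecting flats.
\end{proposition}

\begin{proof}
The image of the intensity under $F\mapsto\vec F$ is non-zero and
absolutely continuous with respect to $\sigma$, so its support $S$ has
$\sigma(S)>0$. Since $2k\ge d$, the pairs $(E,E')$ with $E+E'=\R^d$
form an open set of full $\sigma\times\sigma$ measure. Hence there are
open sets $V,V'$, both meeting $S$, such that $E+E'=\R^d$ for all
$E\in V$ and $E'\in V'$.

The event that some flat has its direction in $V$ is translation
invariant and has positive probability, so it is almost sure. The same
holds for $V'$. Two flats whose directions span $\R^d$ are distinct and
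intersect.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every ergodic stationary process of $k$-flats with intensity
$\lambda\mu$, $\lambda>0$, there is a constant $C$ with the following
property. For each $0<\theta\le1/2$, there are almost surely two
distinct flats with $\sin\angle(F,F')\le4\theta$ and
$\dist(F,F')\le C/\theta$.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. The set $V=\{E:\dist(e,E)\le\theta\}$ has
$\sigma(V)\ge c_1\theta^{d-k}$, with $c_1=c_1(d,k)>0$. So the expected
number of flats with direction in $V$ which meet a given ball of radius
$R$ is at least $c_2\lambda(\theta R)^{d-k}$, with $c_2=c_2(d,k)>0$.
This exceeds $1$ when $R=C/(2\theta)$ and $C$ is large. With positive
probability, and hence almost surely, there are two flats with
directions in $V$ at distance at most $C/\theta$.

The projection of $e$ to $\vec F$ has norm at least $1/2$, and lies
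within $2\theta$ of $\vec F'$. Thus $\sin\angle(F,F')\le4\theta$.
\end{proof}

\section{Mixing hard-core processes}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $2k<d$. There is $\lambda=\lambda(d,k)>0$ such that for
every Borel function $\varphi:\Gr(d,k)\to[0,1]$ there is a process of
$k$-flats in $\R^d$ with the following properties.
\begin{enumerate}
\item Its intensity is $\lambda\varphi(\vec F)\,d\mu(F)$.
\item Its law is invariant under every motion whose linear part
preserves $\varphi$.
\item It is mixing.
\item Any two distinct flats satisfy \eqref{eq:sep}.
\end{enumerate}
\end{theorem}

Put $c=d-k$, so that $c\ge2$ and $2c\ge d+1$. A flat is cut out by $c$
affine equations. We pad their coefficients to a $c\times2c$ matrix, so
that two flats together give a square matrix. Its determinant will be
small when the flats are close, and arithmetic will prevent it from
being small.

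Let $W$ be the set of real $c\times2c$ matrices of rank $c$, modulo left
multiplication by matrices of determinant $\pm1$. Write $[A]$ for the
class of $A$. Taking the exterior product of the rows identifies $W$
with the manifold of non-zero decomposable $c$-vectors, up to sign. The
group $G=\SL_{2c}(\R)$ acts on $W$ by $g[A]=[Ag^{-1}]$. The action is
transitive, because $A$ can be completed to a matrix of determinant
$1$. Define
\[
\Delta([A],[A'])=\left|\det\begin{pmatrix}A\\A'\end{pmatrix}\right|.
\]
This function is well defined, continuous and $G$-invariant, and
$\Delta(w,w)=0$.

Choose $D$ and $\OO$ as in (A) and (B). Let
$\Gamma=M_2(\OO)\cap G$ and $\Sigma=\Gamma[(I_c\ \,0)]$. Thus $\Sigma$
consists of the classes $[(\alpha\ \,\beta)]$, where
$(\alpha\ \,\beta)\in\OO^2$ is the first block row of an element of
$\Gamma$.

\begin{lemma}\label{lem:arith}
If $w,w'\in\Sigma$ are distinct, then $\Delta(w,w')\ge1$.
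\end{lemma}

\begin{proof}
Let $(\alpha\ \,\beta)$ and $(\alpha'\ \,\beta')$ be first rows of
elements of $\Gamma$ which represent $w$ and $w'$. The matrix with
these two rows lies in $M_2(\OO)$, so $\Delta(w,w')$ is an integer.

Suppose it is zero. Then this matrix is not invertible in $M_2(D)$.
Since $D$ is a division algebra and both rows are non-zero,
$(\alpha'\ \,\beta')=\delta\,(\alpha\ \,\beta)$ for some non-zero
$\delta\in D$. The row $(\alpha\ \,\beta)$ belongs to a matrix which is
invertible over $\OO$, so $\alpha x+\beta y=1$ for some $x,y\in\OO$.
Hence $\delta=\alpha'x+\beta'y\in\OO$. By symmetry
$\delta^{-1}\in\OO$. Therefore $\det\delta=\pm1$, and $w=w'$.
\end{proof}

We now attach flats to points of $W$. Split the columns of $A$ as
$A=(A_0\mid a\mid A_1)$, with $d$, $1$ and $2c-d-1$ columns
respectively. The last block may be empty. Let $W^\circ$ be the open set
on which $A_0$ has rank $c$. For $[A]\in W^\circ$ put
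$S=(A_0A_0^{T})^{1/2}$, and write
\begin{equation}\label{eq:normal}
A=S\,(B\mid b\mid Z),\qquad BB^T=I_c .
\end{equation}
Another representative of $w=[A]$ gives the same value of $\det S$, and
changes $(B\mid b\mid Z)$ by an orthogonal matrix on the left. So
\[
F(w)=\{x\in\R^d:Bx+b=0\},\qquad s(w)=\det S,\qquad z(w)=\|Z\|
\]
are well defined and continuous on $W^\circ$. Here $\|Z\|$ is the
operator norm, taken to be $0$ for an empty block. The set $F(w)$ is a
$k$-flat.

Embed the motion group in $G$ by letting $h(x)=Rx+t$ act on
$\R^d\times\R\times\R^{2c-d-1}$ as $(x,r,y)\mapsto(Rx+rt,r,y)$. Then
\[
Ah^{-1}=(A_0R^{-1}\mid a-A_0R^{-1}t\mid A_1),
\]
and so
\begin{equation}\label{eq:equiv}
F(hw)=hF(w),\qquad s(hw)=s(w),\qquad z(hw)=z(w).
\end{equation}
Consequently the window
\[
\Omega=\{w\in W^\circ:\ s(w)\le1,\ z(w)\le1\}
\]
is invariant under motions.

\begin{lemma}\label{lem:geom}
For $w,w'\in\Omega$, with $F=F(w)$ and $F'=F(w')$,
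\[
\Delta(w,w')\le2^{c-1}\dist(F,F')\,\sin\angle(F,F').
\]
\end{lemma}

\begin{proof}
Take $x\in F$, $x'\in F'$, a unit vector $e\in\vec F$, and any
$e'\in\vec F'$. By \eqref{eq:equiv} we may apply a motion, and assume
that $x=0$ and that $e$ is the first basis vector. Since
$s(w),s(w')\le1$, the normal form \eqref{eq:normal} gives
\[
\Delta(w,w')\le
\left|\det\begin{pmatrix}B&b&Z\\B'&b'&Z'\end{pmatrix}\right|.
\]
The first column of this matrix is $(Be,B'e)=(0,B'(e-e'))$, of norm at
most $|e-e'|$. Column number $d+1$ is $(b,b')=(0,-B'x')$, of norm at
most $|x-x'|$. Each of the other $2c-2$ columns has norm at most
$\sqrt2$, because $B,B',Z,Z'$ have operator norm at most $1$.
Hadamard's inequality gives
\[
\Delta(w,w')\le2^{c-1}|x-x'|\,|e-e'| .
\]
Now minimize over $x,x',e,e'$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{thm:main}:}
Since $\Delta$ is continuous and vanishes on the diagonal, each point of
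$W$ has a neighborhood on which $\Delta<1$ for all pairs. By lemma
\ref{lem:arith} and the invariance of $\Delta$, such a neighborhood
meets each $g\Sigma$ at most once. So lemma \ref{lem:mean} applies, and
gives a measure $M$ on $W$.

For $g\Gamma\in G/\Gamma$, lemmas \ref{lem:arith} and \ref{lem:geom}
show that distinct points $w,w'\in g\Sigma\cap\Omega$ satisfy
\begin{equation}\label{eq:sep0}
\dist(F(w),F(w'))\,\sin\angle(F(w),F(w'))\ge2^{1-c}.
\end{equation}
In particular they give distinct flats. As in proposition
\ref{prop:notcox}, the number of these flats which meet a given ball is
bounded independently of $g$.

For $0<r\le1$, consider the image under $F$ of the restriction of $M$
to $\Omega\cap\{s\le r\}$. It is locally finite by the last remark, and
motion-invariant by \eqref{eq:equiv}. So it equals $L(r)\mu$ for some
finite $L(r)$. The set $\Omega\cap\{s\le r\}$ has non-empty interior,
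hence $L(r)>0$. The function $s$ is smooth and satisfies
$s([tA])=t^cs([A])$ for $t>0$, so it has no critical points, and its
level sets are $M$-null. Therefore $L$ is continuous and
non-decreasing, and $L(r)\to0$ as $r\to0$.

Put $\lambda_0=L(1)$ and $\tau(w)=L(s(w))/\lambda_0$. By the preceding
paragraph, the image of $M|_\Omega$ under $(F,\tau)$ is the product of
$\lambda_0\mu$ with Lebesgue measure on $[0,1]$. Choose $g\Gamma$
according to $dg$, and define
\[
\xi(g\Gamma)=\big\{F(w):\ w\in g\Sigma\cap\Omega,\ \
\tau(w)\le\varphi\big(\vec F(w)\big)\big\}.
\]
This is a flat process with intensity
$\lambda_0\varphi(\vec F)\,d\mu(F)$.

If the linear part of a motion $h$ preserves $\varphi$, then
\eqref{eq:equiv} gives $\xi(hg\Gamma)=h\xi(g\Gamma)$. So the law of
$\xi$ is invariant under $h$. In particular, the translation action on
this law is a factor of the action of the subgroup $\R^d\subset G$ on
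$G/\Gamma$. A sequence of translations which tends to infinity in
$\R^d$ also tends to infinity in $G$. By (B) and (C), the process is
mixing.

Finally, dilate $\R^d$ by $2^{c-1}$. This turns \eqref{eq:sep0} into
\eqref{eq:sep}, preserves invariance and mixing, and multiplies the
intensity by $2^{-c(c-1)}$.
{\hfill$\Box$\medskip}

Taking $\varphi=1$, and using proposition \ref{prop:range}, we obtain:

\begin{corollary}\label{cor:iff}
Let $1\le k<d$. A motion-invariant, mixing, hard-core process of
$k$-flats in $\R^d$ with non-zero intensity exists if and only if
$2k<d$.
\end{corollary}

Without mixing, the negative answer extends to all codimensions other
than one.

\begin{corollary}\label{cor:davidson}
For every $1\le k\le d-2$ there is a motion-invariant process of
$k$-flats in $\R^d$ which has no parallels, is not Cox, and has a
deterministic bound on the number of flats meeting each ball. For
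$2k<d$ it can be chosen mixing.
\end{corollary}

\begin{proof}
For $2k<d$, combine theorem \ref{thm:main} with proposition
\ref{prop:notcox}. In general $d-k+1\ge3$, so the theorem, with
$\varphi=1$, gives a process of lines $\ell$ in $\R^{d-k+1}$. The flats
$\ell\times\R^{k-1}$ form a stationary hard-core process in $\R^d$,
with distinct directions and non-zero intensity. Apply one independent,
uniformly distributed rotation to the whole process. The result is
motion-invariant, and proposition \ref{prop:notcox} applies to it.
\end{proof}

\section{Uniformly isotropic cylinder packings}

The space $G/\Gamma$ of the previous section is not compact, and the
construction gives no control over every region of a realization. For
lines in $\R^3$ a compact space is available, and it yields a
deterministic statement. Write $B(x,R)$ for the ball of radius $R$
about $x$.

\begin{theorem}\label{thm:uniform}
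There are a family $\mathcal L$ of lines in $\R^3$ and a number
$\lambda>0$ such that any two distinct lines of $\mathcal L$ satisfy
\eqref{eq:sep}, and for every continuous function $\varphi$ on
$\Gr(3,1)$,
\[
\frac1{\vol B(x,R)}\sum_{\ell\in\mathcal L}
\varphi(\vec\ell\,)\,\length\big(\ell\cap B(x,R)\big)
\ \longrightarrow\ \lambda\int\varphi\,d\sigma
\qquad(R\to\infty),
\]
uniformly in $x\in\R^3$.
\end{theorem}

The cylinders of radius $1/2$ about these lines therefore form a
packing of density $\pi\lambda/4$, whose directions are nearly uniform
in every sufficiently large ball.

The lines will be axes of screws, in the classical coordinates of line
geometry. On $\R^3\times\R^3$ consider the bilinear form
\[
\langle(u,m),(u',m')\rangle=u\cdot m'+u'\cdot m,
\]
of signature $(3,3)$. In this section $G$ is the identity component of
its orthogonal group. It is a simple Lie group with finite center,
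locally isomorphic to $\SL_4(\R)$. It acts transitively on the
connected quadric
\[
W=\{w=(u,m):\ \langle w,w\rangle=1\}.
\]
The motion $x\mapsto Rx+t$ is embedded in $G$ as
$(u,m)\mapsto(Ru,\,Rm+t\times Ru)$.

For $w=(u,m)\in W$ we have $u\cdot m=1/2$. So $u\ne0$, and
\[
m=p\times u+\frac{u}{2|u|^2}
\]
for a point $p$ which is unique modulo $\R u$. The line
$\ell(w)=p+\R u$ is the \emph{axis} of $w$. The map $\ell$ is
continuous and commutes with motions, and $|u|$ is invariant under
motions. Expanding the form gives
\begin{equation}\label{eq:screw}
\langle w,w'\rangle=(p-p')\cdot(u\times u')
+(u\cdot u')\Big(\frac1{2|u|^2}+\frac1{2|u'|^2}\Big).
\end{equation}

\begin{lemma}\label{lem:congruence}
There are a cocompact lattice $\Gamma\subset G$ and a $\Gamma$-orbit
$\Sigma\subset W$ such that $|\langle w,w'\rangle-1|\ge8$ for all
distinct $w,w'\in\Sigma$.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $\langle w,w\rangle$ becomes
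\[
q(x)=x_1^2+x_2^2+x_3^2-\sqrt2\,(x_4^2+x_5^2+x_6^2).
\]
Denote Galois conjugation in $\Q(\sqrt2)$ by a bar. The form $\bar q$ is
positive definite. Let $\Gamma$ consist of the elements of
$G\cap\SO(q,\Z[\sqrt2])$ which are congruent to the identity modulo
$4$. It has finite index in $\SO(q,\Z[\sqrt2])$, so by (B) it is a
cocompact lattice in $G$. Let $\Sigma$ be the orbit of the first basis
vector.

Let $w,w'\in\Sigma$ be distinct, and put $y=\langle w,w'\rangle-1$. The
congruence condition gives $y\in4\Z[\sqrt2]$. The vectors $\bar w$ and
$\bar w'$ are distinct unit vectors for $\bar q$. Their inner product
is $\bar y+1$, and lies in $[-1,1)$. Thus $0<|\bar y|\le2$. The norm
$y\bar y$ is then a non-zero multiple of $16$, and so $|y|\ge8$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{thm:uniform}:}
With $\Sigma$ as in lemma \ref{lem:congruence}, set
\[
\mathcal L=\{\ell(w):\ w=(u,m)\in\Sigma,\ 1\le|u|\le2\}.
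\]
For two distinct points $w,w'$ occurring here, the left side of
\eqref{eq:screw} is at least $7$ in absolute value. The last term is at
most $|u'|/(2|u|)+|u|/(2|u'|)\le2$ in absolute value. Hence
$|(p-p')\cdot(u\times u')|\ge5$. In particular the two axes $\ell$ and
$\ell'$ are not parallel, and
\[
5\le|(p-p')\cdot(u\times u')|
=|u|\,|u'|\,\dist(\ell,\ell')\sin\angle(\ell,\ell')
\le4\dist(\ell,\ell')\sin\angle(\ell,\ell').
\]
This proves \eqref{eq:sep}.

Lemma \ref{lem:congruence} also verifies the hypothesis of lemma
\ref{lem:mean}. Let $M$ be the resulting measure on $W$. Let $\chi\ge0$
be a bounded Borel function with compact support in $(0,\infty)$. The
points of $W$ with $|u|$ in this support, and with axis meeting a given
closed ball, form a compact set. So the image of $\chi(|u|)\,dM$ under
$\ell$ is locally finite. Being motion-invariant, it equals
$\Lambda(\chi)\mu$ for some number $\Lambda(\chi)$. The functional
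$\Lambda$ is integration against a Radon measure on $(0,\infty)$. Since
$M$ is equivalent to Lebesgue measure in charts, this measure has no
atoms, and $\lambda:=\Lambda(1_{[1,2]})>0$.

It suffices to treat $\varphi\ge0$. Fix a continuous $\beta\ge0$ on
$\R^3$, supported in $B(0,1)$ and of integral $1$. For continuous
$\chi$ define
\[
\Phi(g\Gamma)=\sum_{w=(u,m)\in g\Sigma}
\chi(|u|)\,\varphi(\R u)\int_{\ell(w)}\beta .
\]
The summand is a continuous function of $w$ with compact support, and
$\Sigma$ has finitely many points in each compact subset of $W$. So
$\Phi$ is continuous on $G/\Gamma$. By \eqref{eq:fubini}, its mean is
$\Lambda(\chi)\int\varphi\,d\sigma$.

The translations $T_y\in G$, $y\in\R^3$, are the maps
$(u,m)\mapsto(u,m+Ku)$ with $K$ skew-symmetric. They form the subgroup
$U$ of (D) for $a_t(u,m)=(e^{-t}u,e^tm)$. Their action on the compact
space $G/\Gamma$ is therefore uniquely ergodic. It follows that averages
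of a continuous function over large balls converge uniformly to its
mean. In particular,
\begin{equation}\label{eq:ue}
\frac1{\vol B(x,R)}\int_{B(x,R)}\Phi(T_{-y}\Gamma)\,dy
\ \longrightarrow\ \Lambda(\chi)\int\varphi\,d\sigma
\end{equation}
uniformly in $x$. The integral on the left equals
\[
\sum_{w=(u,m)\in\Sigma}\chi(|u|)\,\varphi(\R u)
\int_{\ell(w)}\beta*1_{B(x,R)},
\]
and $1_{B(x,R-1)}\le\beta*1_{B(x,R)}\le1_{B(x,R+1)}$. Applying
\eqref{eq:ue} with radii $R-1$ and $R+1$, we get
\[
\frac1{\vol B(x,R)}\sum_{w=(u,m)\in\Sigma}\chi(|u|)\,\varphi(\R u)\,
\length\big(\ell(w)\cap B(x,R)\big)
\ \longrightarrow\ \Lambda(\chi)\int\varphi\,d\sigma ,
\]
again uniformly in $x$. Since $\Lambda$ has no atoms, there are
continuous functions $\chi_-\le1_{[1,2]}\le\chi_+$ with
$\Lambda(\chi_+)-\Lambda(\chi_-)$ arbitrarily small. So the last limit
holds for $\chi=1_{[1,2]}$ as well, which is the assertion.
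{\hfill$\Box$\medskip}

\section{Hard spheres}\label{sec:spheres}

A particle in $\R^n$ with initial position $x$ and constant velocity
$v$ traces the line $\{(x+tv,t):t\in\R\}$ in $\R^{n+1}$. A stationary
line process is thus a state of the ideal gas which is invariant in
space and in time. If the process is hard-core, the particles can be
given a positive size without changing their motion.

\begin{corollary}\label{cor:gas}
Let $n\ge2$, and let $f$ be a probability density on $\R^n$ for which
$f(v)(1+|v|^2)^{(n+2)/2}$ is bounded. For every sufficiently small
$\rho>0$ there is a point process $\{(x_i,v_i)\}$ on $\R^n\times\R^n$,
with intensity $\rho f(v)\,dx\,dv$, which is invariant and mixing under
the action of $\R^{n+1}$ by translations and free motion, and which
satisfies
\[
|(x_i+tv_i)-(x_j+tv_j)|\ge1\qquad\text{for all }i\ne j\text{ and all }t\in\R .
\]
If $f$ is radial, the process is also invariant under rotations.
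\end{corollary}

\begin{proof}
Take $k=1$ and $d=n+1$. In the coordinate $v$, the measure $\sigma$ has
density proportional to $(1+|v|^2)^{-(n+1)/2}$. Orthogonal projection
from $\R^n\times\{0\}$ onto $(v,1)^\perp$ has Jacobian
$(1+|v|^2)^{-1/2}$. Hence
\[
d\mu=C_n(1+|v|^2)^{-(n+2)/2}\,dx\,dv
\]
for a constant $C_n>0$. Let $\lambda$ be as in theorem \ref{thm:main},
and put
\[
\varphi\big(\R(v,1)\big)=\frac{\rho}{\lambda C_n}\,f(v)\,(1+|v|^2)^{(n+2)/2},
\]
with $\varphi=0$ on the directions contained in $\R^n\times\{0\}$. For
small $\rho$ we have $\varphi\le1$, and the theorem applies. The
distance between two particles at any one time is at least the distance
between their world lines.
\end{proof}

The process of corollary \ref{cor:gas} is therefore a stationary state
for hard spheres of any diameter less than $1$. It is also stationary
for Newtonian dynamics with any pair potential of range less than $1$.
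In both cases no two particles ever interact.

The density $f$ may be Maxwellian, but the state is not Gibbs even
then. In a Gibbs state the velocities are independent Gaussians given
the positions, so with positive probability the free trajectories of
two particles come within distance less than $1$ of each other.
Classification theorems for stationary states, such as that of Eyink
and Spohn \cite{es} for the ideal gas, assume finite entropy density.
Corollary \ref{cor:gas} shows that in dimension at least two such an
assumption cannot be replaced by bounded particle numbers, space-time
mixing and a smooth velocity distribution, even taken together.

The excluded case $n=1$ is that of lines in the plane. It is the
simplest instance of the question which remains open: is a stationary
hyperplane process with no parallels, and with finite moments of all
orders, necessarily Cox?

\end{document}
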